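\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ol}{\overline}
\newcommand{\mt}{\emptyset}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\qforal}{\quad\text{for all }}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\vpi{\varphi}

\begin{document}

\title[KMS states from one linear equation]{KMS states on Pimsner algebras of C*-dynamical systems from one linear equation}
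\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kakariadis' parametrization of the KMS states on the Toeplitz-Pimsner algebra of a multivariable unital C*-dynamical system.
Above the critical inverse temperature the KMS condition amounts to a single linear equation, which a geometric series solves.
The results for the Cuntz-Pimsner algebra and for piecewise conjugate systems follow.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we revisit the KMS states of the Toeplitz-Pimsner algebra $\T(A,\al)$ of $d$ unital $*$-endomorphisms $\al_1, \dots, \al_d$ of a C*-algebra $A$.
This algebra is generated by $A$ and by isometries $V_1, \dots, V_d$, and rotating the isometries gives an action $\si$ of $\bR$.
Kakariadis \cite[Theorem 3.3]{Kak15} proved that for $\be > \log d$ an explicit series defines an affine weak*-homeomorphism from the tracial states on $A$ onto the $(\si,\be)$-KMS states on $\T(A,\al)$.
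We derive this theorem in full (Theorem \ref{T:main}) from the equation
\[
\psi(f) = (1 - e^{-\be} d)\, \tau E(f) + e^{-\be} \sum_{j=1}^d \psi(V_j^* f V_j) \qforal f \in \T(A,\al),
\]
where $E$ is the vacuum expectation onto $A$ and $\tau$ is a tracial state.
The equation has exactly one solution $\psi$, because $e^{-\be} d < 1$.
Evaluated at $V_j f$ it reads $\psi(V_j f) = e^{-\be}\psi(f V_j)$, which is the KMS condition for $V_j$.
Evaluated on the corner of the vacuum projection $P$ it returns $\tau$.
Finally, every KMS state satisfies such an equation, because $1 = P + \sum_j V_j V_j^*$.

The earlier proofs known to us follow one of two routes.
The proof in \cite{Kak15} uses the method of Laca and Raeburn \cite{LR10}, as do those of the related theorems in \cite{HLRS13, LRRW14} and of the extension to C*-correspondences of finite rank in \cite{Kak20}.
It characterizes the KMS states by a case analysis on products of two monomials $V_\mu a V_\nu^*$, and constructs them in representations induced from the GNS representations of traces.
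Surjectivity then comes from a limit along an increasing sequence of projections, and injectivity from a telescoping sum.
The second route starts from the theorem of Laca and Neshveyev \cite[Theorem 2.1]{LN04}, extended in \cite{ALN20}.
Here it identifies the KMS states with the tracial states $\rho$ on $A$ such that $e^{-\be} \sum_j \rho\al_j \leq \rho$, and one finishes by inverting $\id - e^{-\be}\sum_j \al_j$ on $A$.
This last step is short, but the theorem behind it is proved with semifinite traces induced to the Fock module and with induction in stages.

Our simplification is to invert an operator on $\T(A,\al)$ itself.
There is then no functional to be extended from $A$, and existence and uniqueness are settled together.
We need no case analysis on words, no induced traces, and no approximating projections.
The proof of Theorem \ref{T:main} consists of Section \ref{S:pre}, Proposition \ref{P:cond} and four short paragraphs, and it quotes only a textbook fact about the definition of a KMS state.

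The individual ingredients are known.
The solutions of the equation are the Gibbs states on Fock space of \cite{Eva80, LN04}.
Its restriction to $A$ is the relation $\rho = \rho_0 + F\rho$ from the proof of \cite[Theorem 2.1]{LN04}, and for graphs this relation is solved by a resolvent in \cite[Theorem 3.1]{HLRS13}.
Recovering $\tau$ from the vacuum corner is an idea of \cite{LN04, LR10, LRRW14}, and testing the KMS condition on generators is recorded in \cite[Subsection 1.2]{ALN20}.
The map $f \mapsto \sum_j V_j^* f V_j$ is a transfer operator of the kind used on gauge fixed point algebras in \cite{PWY00} and \cite[Subsection 3.3]{Kak15}.
Our contribution is the observation that the inhomogeneous equation, imposed on the whole algebra, carries the entire proof.

We also record how the companion results of \cite{Kak15} follow.
They concern the Cuntz-Pimsner algebra (Theorem \ref{T:CP}), the inverse temperature $\log d$ (Proposition \ref{P:crit}), and piecewise conjugate systems (Corollary \ref{C:pc}).

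\section{Preliminaries}\label{S:pre}

\subsection{Kubo-Martin-Schwinger states}

Let $\si$ be an action of $\bR$ on a C*-algebra, and let $\B_0$ be a dense $\si$-invariant $*$-subalgebra of entire analytic elements.
A \emph{$(\si,\be)$-KMS state} is a state $\psi$ such that
\begin{equation}\label{eq:kms}
\psi(g f) = \psi(f \si_{i\be}(g))
\end{equation}
for all $f, g \in \B_0$.
This notion does not depend on the choice of $\B_0$ \cite[Proposition 5.3.7]{BR97}.
By continuity we may let $f$ range over the whole C*-algebra.

\subsection{C*-dynamical systems}

A \emph{unital C*-dynamical system $(A,\al)$ of multiplicity $d$} is a unital C*-algebra $A$ with unital $*$-endomorphisms $\al_1, \dots, \al_d$, where $1 \leq d < \infty$.
Its \emph{Toeplitz-Pimsner algebra} $\T(A,\al)$ is the universal C*-algebra generated by a unital copy of $A$ and elements $V_1, \dots, V_d$ subject to
\[
V_j^* V_k = \de_{j,k} 1 \qand a V_j = V_j \al_j(a) \qforal a \in A.
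\]
For a word $w = j_1 \dots j_m \in \bF_+^d$ of length $|w| = m$ put $V_w = V_{j_1} \cdots V_{j_m}$ and $\al_{\ol{w}} = \al_{j_m} \cdots \al_{j_1}$.
Then $a V_w = V_w \al_{\ol{w}}(a)$ and $V_w^* a = \al_{\ol{w}}(a) V_w^*$.
The span $\T_0$ of the monomials $V_\mu a V_\nu^*$ contains $1$ and is stable under left multiplication by $A$, the $V_j$ and the $V_j^*$.
So it is the dense $*$-algebra that they generate.
The action $\si$ is defined by $\si_t(a) = a$ and $\si_t(V_j) = e^{it} V_j$, and we take $\B_0 = \T_0$ in \eqref{eq:kms}.

The \emph{vacuum projection} is
\[
P = 1 - \sum_{j=1}^d V_j V_j^*.
\]
It is fixed by $\si$ and satisfies $P V_j = 0$.
It commutes with $A$, since $a V_j V_j^* = V_j \al_j(a) V_j^* = V_j V_j^* a$.

Let $A \subseteq \B(H)$ unitally.
The operators
\[
a (\xi \otimes e_w) = \al_{\ol{w}}(a) \xi \otimes e_w \qand V_j (\xi \otimes e_w) = \xi \otimes e_{jw}
\]
satisfy the defining relations, so they give a representation of $\T(A,\al)$ on $H \otimes \ell^2(\bF_+^d)$.
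Its compression to $H \otimes e_\mt$ sends $V_\mu a V_\nu^*$ to $a$ if $\mu = \nu = \mt$, and to $0$ otherwise.
Hence this compression is a unital positive map $E \colon \T(A,\al) \to A$, the \emph{vacuum expectation}.
For $a, b \in A$ and $f \in \T(A,\al)$ we have
\begin{equation}\label{eq:E}
E(afb) = a E(f) b, \qquad E(V_j f) = 0, \qquad P f P = E(f) P.
\end{equation}
Indeed, these identities are clear for $f \in A$, and both sides vanish on every other monomial.

\section{KMS states on Pimsner algebras}

Throughout this section $(A,\al)$ is a unital C*-dynamical system of multiplicity $d$, and $\la = e^{-\be}$.

\subsection{The Toeplitz-Pimsner algebra}

Define a positive map on $\T(A,\al)$ by
\[
\Phi(f) = \sum_{j=1}^d V_j^* f V_j, \quad \text{so that} \quad \Phi^m(f) = \sum_{|w| = m} V_w^* f V_w.
\]
Then $\|\Phi\| \leq d$, and the relations $V_j^* V_k = \de_{j,k} 1$ give
\begin{equation}\label{eq:Phi}
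\Phi(1) = d \cdot 1, \qquad \Phi(V_j f) = f V_j, \qquad \Phi(fP) = 0.
\end{equation}

\begin{proposition}\label{P:cond}
Let $\be \in \bR$.
A state $\psi$ on $\T(A,\al)$ is a $(\si,\be)$-KMS state if and only if
\begin{equation}\label{eq:gen}
\psi(a f) = \psi(f a) \qand \psi(V_j f) = \la \psi(f V_j)
\end{equation}
for all $a \in A$, $f \in \T(A,\al)$ and $j = 1, \dots, d$.
In that case
\begin{equation}\label{eq:split}
\psi(f) = \psi(E(f) P) + \la \psi \Phi(f) \qforal f \in \T(A,\al).
\end{equation}
In particular $\psi(P) = 1 - \la d$, which forces $\be \geq \log d$.
\end{proposition}

\begin{proof}
The equations \eqref{eq:gen} are \eqref{eq:kms} for $g = a$ and $g = V_j$, and conjugating the second one gives \eqref{eq:kms} for $g = V_j^*$.
If \eqref{eq:kms} holds for $g$ and for $h$, with $f$ arbitrary, then
\[
\psi(ghf) = \psi(h f \si_{i\be}(g)) = \psi(f \si_{i\be}(gh)).
\]
So \eqref{eq:gen} is equivalent to \eqref{eq:kms} for all $g \in \T_0$.
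For a KMS state we have $\psi(Pf) = \psi(P \cdot Pf) = \psi(PfP)$, and thus
\[
\psi(f) = \psi(Pf) + \sum_{j=1}^d \psi(V_j V_j^* f) = \psi(PfP) + \la \sum_{j=1}^d \psi(V_j^* f V_j).
\]
This is \eqref{eq:split}, by \eqref{eq:E}.
For the last assertion take $f = 1$.
\end{proof}

For $\be > \log d$ we have $\|\la \Phi\| \leq \la d < 1$, so we can define
\[
G_\be = (1 - \la d)\, E (\id - \la \Phi)^{-1} = (1 - \la d) \sum_{m=0}^\infty \la^m E \Phi^m.
\]
The series shows that $G_\be \colon \T(A,\al) \to A$ is positive and unital.

\begin{theorem}[Kakariadis]\label{T:main}
Let $\be > \log d$.
Then $\tau \mapsto \psi_\tau := \tau G_\be$ is an affine weak*-homeomorphism from the tracial states on $A$ onto the $(\si,\be)$-KMS states on $\T(A,\al)$.
For all $a \in A$ and $\mu, \nu \in \bF_+^d$ we have
\begin{equation}\label{eq:series}
\psi_\tau(V_\mu a V_\nu^*) = \de_{\mu,\nu} (1 - e^{-\be} d) \sum_{m=0}^\infty e^{-(m + |\mu|)\be} \sum_{|w| = m} \tau \al_{\ol{w}}(a).
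\end{equation}
\end{theorem}

\begin{proof}
Since $\id - \la\Phi$ is invertible, the state $\psi_\tau$ is the unique linear functional $\psi$ with
\begin{equation}\label{eq:star}
\psi = (1 - \la d)\, \tau E + \la\, \psi \Phi. \tag{$*$}
\end{equation}

\smallskip
\noindent\emph{The state $\psi_\tau$ is KMS.}
Evaluating \eqref{eq:star} at $V_j f$ gives $\psi_\tau(V_j f) = \la \psi_\tau(f V_j)$, by \eqref{eq:E} and \eqref{eq:Phi}.
As $\tau$ is tracial, for every word $w$ we have
\[
\tau E(V_w^* a f V_w) = \tau\big(\al_{\ol{w}}(a) E(V_w^* f V_w)\big) = \tau E(V_w^* f a V_w).
\]
Summing with the weights $(1 - \la d)\la^{|w|}$ gives $\psi_\tau(af) = \psi_\tau(fa)$.
So \eqref{eq:gen} holds.

\smallskip
\noindent\emph{The map is onto.}
Given a $(\si,\be)$-KMS state $\psi$, put $\tau(a) = \psi(aP)/(1 - \la d)$.
This is a state on $A$, since $P$ commutes with $A$ and $\psi(P) = 1 - \la d$.
It is tracial, since $\psi(abP) = \psi(bPa) = \psi(baP)$.
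Now \eqref{eq:split} is exactly \eqref{eq:star}, and so $\psi = \psi_\tau$.

\smallskip
\noindent\emph{The map is an affine homeomorphism.}
We have $E(aP) = a$ and $\Phi(aP) = 0$.
Evaluating \eqref{eq:star} at $aP$ therefore gives $\psi_\tau(aP) = (1 - \la d) \tau(a)$, so the map is injective.
It is given by composition with $G_\be$, and its inverse by composition with $a \mapsto aP/(1 - \la d)$.
Hence both are affine and weak*-continuous.

\smallskip
\noindent\emph{The formula.}
For any $(\si,\be)$-KMS state $\psi$, two applications of \eqref{eq:kms} give
\[
\psi(V_\mu a V_\nu^*) = \la^{|\mu|} \psi(a V_\nu^* V_\mu) = \la^{|\mu| - |\nu|} \psi(V_\mu a V_\nu^*).
\]
If $|\mu| \neq |\nu|$ then this is zero because $\la \neq 1$, and if $|\mu| = |\nu|$ then $V_\nu^* V_\mu = \de_{\mu,\nu} 1$.
Thus
\begin{equation}\label{eq:mono}
\psi(V_\mu a V_\nu^*) = \de_{\mu,\nu} \la^{|\mu|} \psi(a).
\end{equation}
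Since $E\Phi^m(a) = \sum_{|w| = m} \al_{\ol{w}}(a)$, for $\psi = \tau G_\be$ this is \eqref{eq:series}.
\end{proof}

\subsection{The Cuntz-Pimsner algebra}

Let $J = (\bigcap_j \ker \al_j)^\perp$, an ideal of $A$.
The \emph{Cuntz-Pimsner algebra} $\O(A,\al)$ is the quotient of $\T(A,\al)$ by the ideal generated by $JP$.
Write $q$ for the quotient map and $S_\mu = q(V_\mu)$.
The action $\si$ descends to $\O(A,\al)$.
So $\vpi \mapsto \vpi q$ is an affine weak*-homeomorphism from the $(\si,\be)$-KMS states on $\O(A,\al)$ onto those on $\T(A,\al)$ that vanish on $\ker q$.

\begin{theorem}[Kakariadis]\label{T:CP}
Let $\be > \log d$.
Then $\vpi_\tau q = \psi_\tau$ defines an affine weak*-homeomorphism $\tau \mapsto \vpi_\tau$ from the tracial states on $A$ that vanish on $J$ onto the $(\si,\be)$-KMS states on $\O(A,\al)$.
In particular $\vpi_\tau(S_\mu a S_\nu^*)$ is given by the right hand side of \eqref{eq:series}.
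\end{theorem}

\begin{proof}
By Theorem \ref{T:main} it is enough to show that $G_\be(\ker q) = J$.
For $a \in J$ and $f, g \in \T(A,\al)$ we get from \eqref{eq:E} that
\[
E(f a P g) P = (PfP)\, a\, (PgP) = E(f) a E(g) P.
\]
Applying $E$ gives $E(faPg) = E(f) a E(g) \in J$, and so $E(\ker q) \subseteq J$.
Every ideal is $\Phi$-invariant, hence $G_\be(\ker q) \subseteq J$.
Equality holds because $G_\be(aP) = (1 - \la d) a$.
\end{proof}

\subsection{KMS states at $\be = \log d$}

As in \cite{Kak15}, let $AVT(A,\al)$ be the set of tracial states $\tau$ on $A$ with $\sum_j \tau \al_j = d \tau$.
The following is a case of \cite[Theorem 2.1 and Theorem 2.5]{LN04}, and it appears in \cite[Subsection 3.3]{Kak15} for injective systems.
We obtain it from Theorem \ref{T:main} by the limiting argument of \cite{LN04} and \cite[Proposition 4.1]{HLRS13}.

\begin{proposition}\label{P:crit}
Let $d > 1$.
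Every $(\si, \log d)$-KMS state on $\T(A,\al)$ factors through $\O(A,\al)$.
Restriction to $A$ is an affine weak*-homeomorphism from the set of these states onto $AVT(A,\al)$, and the state over $\tau$ sends $V_\mu a V_\nu^*$ to $\de_{\mu,\nu} d^{-|\mu|} \tau(a)$.
\end{proposition}

\begin{proof}
Let $\psi$ be such a state.
Then $\psi(P) = 0$ by Proposition \ref{P:cond}.
The Cauchy-Schwarz inequality gives $\psi(gPf) = \psi(P f \si_{i\be}(g)) = 0$ for $f, g \in \T_0$, so $\psi$ vanishes on $\ker q$.
Moreover \eqref{eq:split} becomes $\psi \Phi = d \psi$, whence $\psi|_A \in AVT(A,\al)$.
The proof of \eqref{eq:mono} used only that $\la \neq 1$.
So the stated formula holds and restriction is injective.

Conversely let $\tau \in AVT(A,\al)$.
Then $\sum_{|w| = m} \tau\al_{\ol{w}} = d^m \tau$, so for $\be > \log d$ formula \eqref{eq:series} reads $\tau G_\be(V_\mu a V_\nu^*) = \de_{\mu,\nu} e^{-|\mu|\be} \tau(a)$.
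Therefore the states $\tau G_\be$ converge weak* as $\be \downarrow \log d$.
The limit extends $\tau$ and satisfies \eqref{eq:gen} with $\la = 1/d$.
Thus restriction is a continuous affine bijection between compact Hausdorff spaces.
\end{proof}

\section{Applications}

Let $\ka_1, \dots, \ka_d$ and $\rho_1, \dots, \rho_d$ be continuous self-maps of compact Hausdorff spaces $X$ and $Y$, respectively.
They define systems $(A,\al)$ and $(C,\ga)$, where $A = C(X)$, $\al_j(a) = a \circ \ka_j$, $C = C(Y)$ and $\ga_j(c) = c \circ \rho_j$.
Following Davidson and Katsoulis \cite{DK11}, a homeomorphism $\phi \colon X \to Y$ is a \emph{piecewise conjugacy} if near each point of $X$ the maps $\rho_1 \phi, \dots, \rho_d \phi$ agree with $\phi \ka_1, \dots, \phi \ka_d$ up to a permutation.
Bilich \cite{Bil25} has shown that piecewise conjugate systems can have non-isomorphic tensor algebras, so their C*-correspondences need not be unitarily equivalent.
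Their KMS states agree nonetheless \cite[Corollary 4.3]{Kak15}, because the formulas above involve the $\al_j$ only through their sum.

\begin{corollary}[Kakariadis]\label{C:pc}
Let $\phi$ be a piecewise conjugacy, and define $\theta \colon C \to A$ by $\theta(c) = c \circ \phi$.
Let $\be \geq \log d$ with $\be > 0$.
Under the parametrizations of Theorem \ref{T:main} and Proposition \ref{P:crit}, the map $\tau \mapsto \tau\theta$ induces an affine weak*-homeomorphism $\psi \mapsto \psi'$ between the $(\si,\be)$-KMS states on $\T(A,\al)$ and on $\T(C,\ga)$, with
\[
\psi'(V_\mu c V_\nu^*) = \psi(V_\mu \theta(c) V_\nu^*) \qforal c \in C \text{ and } \mu, \nu \in \bF_+^d.
\]
The same is true for $\O(A,\al)$ and $\O(C,\ga)$.
\end{corollary}

\begin{proof}
Put $L_\al = \sum_j \al_j$ and $L_\ga = \sum_j \ga_j$.
For $c \in C$ and $x \in X$ we have $\sum_j c(\rho_j \phi(x)) = \sum_j c(\phi \ka_j(x))$, that is, $\theta L_\ga = L_\al \theta$.
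The inner sum in \eqref{eq:series} is $\tau L_\al^m(a)$, and $AVT(A,\al)$ is defined by $\tau L_\al = d\tau$.
The ideal $J$ is the annihilator of $\{a \geq 0 \mid L_\al(a) = 0\}$, since this set is the positive part of $\bigcap_j \ker\al_j$.
So $\theta$ matches all the data in Theorem \ref{T:main}, Theorem \ref{T:CP} and Proposition \ref{P:crit}.
\end{proof}

\end{document}
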